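# Failure of the strong converse in single-hop memoryless networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a discrete memoryless channel, tolerating a fixed error probability does not increase capacity. This paper asks whether that strong converse extends to the general single-hop network, in which each message is known to a set of transmitters and demanded by a set of receivers. It does not. For every $\varepsilon>0$ we construct a finite-alphabet single-hop network with three transmitters, and a rate vector outside its capacity region that is achievable with average error probability at most $\varepsilon$. The network is deterministic and has no state, feedback or causal relaying. Such a network exists as soon as two sets of transmitters that share messages overlap without being nested. If all these sets are nested, the strong converse holds for every channel. The main step is a rigidity theorem: any code that meets certain entropy constraints up to $o(n)$ bits contains an exact product of finite fields. One transmitter must then solve a quadratic equation in these fields, which is possible for most messages but not for almost all of them.

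**Index terms:** Single-hop network, Strong converse, $\varepsilon$-capacity, Cognitive relay, Binning, Algebraic-geometry codes.

## I. Introduction

Capacity is a sharp threshold for a discrete memoryless channel. Below it the error probability can be driven to zero, and above it the error probability tends to one [2]. The second statement is the strong converse.

Rini and Goldsmith [1] proposed to study all single-hop memoryless networks together, with arbitrary sets of transmitters knowing each message and arbitrary sets of receivers decoding it. They gave a common achievability analysis for this class. A common theory also needs converses, and the strong converse is the most basic candidate, since it can be stated without a capacity formula. There is good reason to expect it. Given the messages, the outputs of a single-hop network have a product distribution, so the noise is concentrated. Moreover, no node can react to what happens during the block.

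We show that the strong converse is nevertheless false in this class, even for deterministic channels. The obstruction comes from the messages. Two transmitters independently choose elements $a$ and $b$ of a large finite field of characteristic two. A third transmitter knows both, and can align the interference at one receiver by sending a root of
$$x^2+x=ab.$$
A root exists for about half of the pairs $(a,b)$. The first two transmitters cannot steer towards those pairs without losing a constant fraction of their rate. Most of the paper is spent proving that no other code, of any structure, avoids this difficulty.

### A. Prior work

Strong converses are known for the multiple access channel [3], [4], for degraded broadcast channels [5], and for networks with a tight cut-set bound [7]. Kosut and Kliewer [8] related strong converses to edge removal properties. They proved exponentially strong converses for discrete broadcast channels and for the strong interference channel, and left the general question open. Beigi and Tomamichel [9] recently proved a strong converse for quantum channels, again without a single-letter formula. In the negative direction, cooperation of vanishing rate can enlarge the *maximal*-error capacity region of a multiple access channel; see [10]. We know of no earlier finite-alphabet memoryless single-hop network for which the average-error strong converse fails.

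Several ideas below come from elsewhere. Kaced and Romashchenko [11] used the fact that a quadratic equation over a finite field is solvable about half of the time, in order to study conditional information inequalities. Chan and Grant [12] encoded entropy constraints as demands in wired networks. Multiplying in a large field by multiplying codewords letter by letter is the method of Chudnovsky and Chudnovsky [13]. Our rigidity theorem uses the maximal-rank argument of Flanders [14]. It is related to the linear versions of Kneser's theorem [15], [16] and to stability in the rank metric [17], but does not follow from them.

### B. Paper organization

Section II lists the results we use and outlines the argument. Section III defines the model, and Section IV states the main results. Section V constructs the network, and Section VI gives a code with error probability at most $\varepsilon$. Section VII states the rigidity theorem, which Section VIII uses to prove the converse. Section IX concludes. The appendices contain the remaining proofs.

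## II. Tools and summary of approach

### A. Tools

Logarithms are binary. Dimensions are over $\mathbb F_2$ unless another field is named. Besides the Riemann–Roch theorem and the blowing-up lemma, we use three published results.

- **Entropic Freiman–Ruzsa theorem** [18]. For random variables $X,Y$ in $\mathbb F_2^N$, let $d[X;Y]=H(X'+Y')-\frac12H(X)-\frac12H(Y)$, where $X',Y'$ are independent copies of $X,Y$. This distance satisfies the triangle inequality. There is a subspace $E$ such that $d[X;U_E]+d[Y;U_E]\le 11\,d[X;Y]$, where $U_E$ is uniform on $E$.

- **Slice rank and analytic rank** [19, Th. 1.1]; see also [20]. Let $T$ be a trilinear form over $\mathbb F_2$, and suppose that $T(u,v,\cdot)\equiv0$ for a fraction $2^{-\rho}$ of the pairs $(u,v)$. Then $T$ is a sum of at most $5\rho+4\log(\rho+1)+29$ terms, each a linear form in one argument times a bilinear form in the other two.

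- **Curves with many points** [21, Th. 1.2 and Lemma 2.1]. Let $q$ be an even square and $c<(\sqrt q-1)/3$. For every large $g$ there is a curve of genus $g$ over $\mathbb F_q$ with at least $c(g+1)$ rational points. Every curve of genus $g>1$ over $\mathbb F_q$ has a place of degree $2g+1$.

### B. Summary of approach

- **Step 1, Sec. V: Turn entropy constraints into demands.** The receivers bound the entropies of a list of polynomials in the channel inputs.
- **Step 2, Sec. VI: Meet the demands with high probability.** An algebraic-geometry code succeeds whenever one of $t$ quadratic equations has a root.
- **Step 3, Sec. VII: Recover exact algebra.** Subspaces that are approximately closed under multiplication determine an exact product of finite fields.
- **Step 4, Sec. VIII: Rule out vanishing error.** Every reliable code yields such subspaces. In the resulting fields, the equations have no root with probability bounded away from zero.

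## III. Network model

We use the model of [1]. Transmitter $k$ has input $X_k$, receiver $z$ has output $Y_z$, all alphabets are finite, and the channel $P_{\mathbf Y|\mathbf X}$ is memoryless. The messages $W_{\mathbf i\to\mathbf j}$ are independent and uniform. Message $W_{\mathbf i\to\mathbf j}$ is known to the transmitters in $\mathbf i$ and demanded by the receivers in $\mathbf j$. In a code of length $n$, each $X_k^n$ is a function of the messages known to transmitter $k$, and each receiver decodes from its own output. Let $P_e$ be the probability that at least one receiver errs.

A rate vector $\mathbf R$ is *$\varepsilon$-achievable* if there are codes, one for each $n$, with $\limsup P_e\le\varepsilon$ in which each message of rate $R$ takes at least $2^{nR-o(n)}$ values. The closure of the set of these vectors is $\mathcal C_\varepsilon$, and $\mathcal C_0$ is the capacity region. The *strong converse* holds if $\mathcal C_\varepsilon=\mathcal C_0$ for all $\varepsilon<1$.

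We call the sets $\mathbf i$ *transmitter sets*. Two of them *cross* if $\mathbf i\cap\mathbf i'$, $\mathbf i\setminus\mathbf i'$ and $\mathbf i'\setminus\mathbf i$ are all nonempty. A family of transmitter sets is *nested* if it is totally ordered by inclusion.

### A. An example: the cognitive relay

The transmitter sets of broadcast channels and of the two-user cognitive interference channel are nested. The smallest crossing pair is $\{1,3\},\{2,3\}$. Here transmitters 1 and 2 have independent messages, and transmitter 3 knows all of them in advance. This is the arrangement of the interference channel with a cognitive relay [22].

## IV. The strong converse and the message allocation

**Theorem 1 (Crossing transmitter sets).** *Let $\mathbf i$ and $\mathbf i'$ cross, and let $\varepsilon\in(0,1)$. There is a deterministic single-hop network, in which every message has transmitter set $\mathbf i$ or $\mathbf i'$, such that $\mathcal C_\varepsilon\neq\mathcal C_0$.*

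*Proof.* Choose one transmitter from each of $\mathbf i\setminus\mathbf i'$, $\mathbf i'\setminus\mathbf i$ and $\mathbf i\cap\mathbf i'$, and call them 1, 2 and 3. Give every other transmitter a one-letter alphabet. Fix $t$ with $2^{-t}\le\varepsilon$. Section V defines a network and a rate vector $\mathbf R$. Proposition 1 shows that $\mathbf R\in\mathcal C_\varepsilon$, and Proposition 2 shows that $\mathbf R\notin\mathcal C_0$. ∎

The following complement extends the broadcast result of [8]. It shows that Theorem 1 depends on the message allocation.

**Theorem 2 (Nested transmitter sets).** *If the transmitter sets are nested, the strong converse holds for every channel and all demands.*

*Proof.* The complete proof is in Appendix A. With nested knowledge, the transmitters can use binning, one message after another, to select a tuple on which a given code works. ∎

## V. Construction of the network

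Fix $t\ge1$. Put $K=2t+9$ and $c=4K+5$, and choose an even square $q=2^r$ with $\sqrt q>3c+1$. Define
$$h_0=\frac{2r}{c},\qquad h_k=\frac{(4k+1)r}{c}\quad(1\le k\le K),$$
$$\varphi(x,a,b)=\prod_{i=1}^t\,(x^2+x+a_ib_i).$$
Each channel input is a tuple of elements of $\mathbb F_q$, whose coordinates we call *signals*. Transmitter 3 has a single signal $x$. Every other signal $U$ has an associated message $W_U$ of rate $R_U$. This message is known to transmitter 3 and to the transmitter that sends $U$. An encoder may let each of its signals depend on all the messages it knows.

**Data signals.** Transmitter 1 has signals $V,V',a_1,\dots,a_t$ of rate $h_0$, and $Z_k$ of rate $h_k$ for $1\le k\le K$. Transmitter 2 has signals $b_1,\dots,b_t$ of rate $h_0$, and $Z'_k$ of rate $h_k$.

**Tests and probes.** A *test* is one of the following polynomials $f$, with a budget $\theta_f<r$.

| | Test $f$ | Budget $\theta_f$ | Range |
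|---|---|---|---|
| T1 | $U+b_i$ | $h_0$ | $U\in\{V,V',a_1,\dots,a_t\}$, $i\le t$ |
| T2 | $Z_k+Z_k'$ | $h_k$ | $k\le K$ |
| T3 | $wZ_k+Z_{k+1}$ | $h_{k+1}$ | $w\in\mathcal W$, $k<K$ |
| T4 | $wV+V'+Z_1$ | $h_0+h_1$ | $w\in\mathcal W$ |
| T5 | $\varphi(x,a,b)V+Z_{2t}$ | $h_{2t}$ | |

Here $\mathcal W=\{1,x,a_1,\dots,a_t,b_1,\dots,b_t\}$. For each test $f$, transmitter 1 has a *probe* signal $P_f$ of rate $r-\theta_f$. It has one further probe $P_0$ of rate $r$.

**Monitors.** Data signals and probes are called *ordinary*. For each ordinary signal $U$ of transmitter 1 or 2, the other of these two transmitters has a *monitor* signal $U^*$ of rate $r-R_U$.

**Receivers.** There is one receiver for each instance of the following rows.

| | Output | Demand | Range |
|---|---|---|---|
| R1 | $U$ | $W_U$ | $U$ ordinary |
| R2 | $U+U^*$ | $W_{U^*}$ | $U$ ordinary |
| R3 | $f+P_f$ | $W_{P_f}$ | $f$ a test |
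| R4 | $(x+P_0,a,b)$ | $W_{P_0}$ | |
| R5 | $V^j+Z_K$ | $W_V$ | $j=1,2$ |

The listed rates form the vector $\mathbf R$. From now on a signal denotes its sequence of $n$ letters. It is an element of the algebra $\mathbb A=\mathbb F_q^n$, with letterwise operations.

## VI. Codebook construction, encoding and decoding operations

**Proposition 1 (Achievability with fixed error).** *For every large $n$ there is a code with rates $\mathbf R+o(1)$ and $P_e<2^{-t}$.*

*Proof.* Let $g=\lfloor n/c\rfloor$. Take a curve of genus $g$ over $\mathbb F_q$ with at least $n+1$ rational points. Let $\mathfrak q$ be one of them, let $\mathfrak p$ be a place of degree $2g+1$, and put $D=4g\,\mathfrak q$. Write $L(\cdot)$ for Riemann–Roch spaces.

Since $\deg(D-\mathfrak p)=2g-1$, reduction at $\mathfrak p$ maps $L(D)$ onto the residue field $F$ of $\mathfrak p$. Choose an $\mathbb F_q$-subspace $A\subset L(D)$ that maps bijectively onto $F$, and put $J_k=L((k+1)D-\mathfrak p)$. Then
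$$\dim_{\mathbb F_q}A=2g+1,\qquad \dim_{\mathbb F_q}J_k=(4k+1)g,\qquad L((k+1)D)=A\oplus J_k .$$
Evaluation at $n$ rational points other than $\mathfrak q$ respects products. It is injective on $L((K+1)D)$, because $4(K+1)g<n$. We therefore regard these spaces as subspaces of $\mathbb A$.

*Codebooks.* The signals $V,V',a_i,b_i$ have codebook $A$, and $Z_k,Z_k'$ have codebook $J_k$. To T1–T5 attach the subspaces
$$E_f=A,\quad J_k,\quad J_{k+1},\quad A\oplus J_1,\quad J_{2t},$$
respectively. The codebook of $P_f$ is a complement of $E_f$, and that of $P_0$ is $\mathbb A$. The codebook of $U^*$ is a complement of the codebook of $U$. Each message indexes its own codebook, so the rates are $\mathbf R+o(1)$.

*Encoding.* Transmitter 3 reduces the $a_i$ and $b_i$ at $\mathfrak p$. If $\varphi(\cdot,a,b)$ has a root in $F$, it sends the element $x\in A$ that represents a root, chosen by a fixed rule. Otherwise it sends $0$.

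*Decoding.* Receivers R1 and R2 never err. Receiver R4 computes $x$ from $(a,b)$ and subtracts it. For R5, reduction of $V^j+Z_K$ at $\mathfrak p$ gives the residue of $V^j$. This determines $V$, since squaring is a bijection of $F$.

Receiver R3 succeeds whenever $f\in E_f$. For T1–T4 this always holds, because $\mathcal W\subset L(D)$. For T5 we have $\varphi(x,a,b)V\in L((2t+1)D)$. This function vanishes at $\mathfrak p$, and so lies in $J_{2t}$, whenever a root exists.

The equation $x^2+x=z$ is solvable in $F$ exactly when the absolute trace $\mathrm{Tr}(z)$ is zero. An error therefore requires $\mathrm{Tr}(a_ib_i)=1$ for all $i$. This has probability $\big((1-|F|^{-1})/2\big)^t<2^{-t}$. ∎

## VII. Finite fields from approximate algebras

For subspaces $X,Y$ of a commutative algebra, $XY$ denotes the span of their products, and
$$[X|Y]=\dim(X+Y)-\dim Y .$$
This quantity satisfies the triangle inequality and is subadditive in $X$. Also $[wX|wY]\le[X|Y]$ for every element $w$. Given subspaces $A,J_1,\dots,J_K$, define the *defect* of $w$ by
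$$\Delta(w)=[wA\,|\,A+J_1]+\sum_{k=1}^{K-1}[wJ_k\,|\,J_{k+1}] .$$
It satisfies $\Delta(w+w')\le\Delta(w)+\Delta(w')$. In the code of Section VI, every element of $A$ has defect zero. In the rest of the paper, constants in $O(\cdot)$ depend only on $t$.

**Theorem 3 (Rigidity).** *Let $\mathbb A$ be a finite commutative $\mathbb F_2$-algebra with identity. Let $A,J_1,\dots,J_K$ be subspaces, where $K=2t+9$, and let $m=\dim A$ and $\delta\ge1$. Assume:*

- *(H1) $\Delta(1)\le\delta$, and $\Delta(u)\le\delta$ for at least a fraction $2^{-\delta}$ of the $u\in A$.*
- *(H2) The subspaces $\{u\in A:u\in J_K\}$ and $\{u\in A:u^2\in J_K\}$ have dimension at most $\delta$.*

*Then there are a product of finite fields $S$ with $\dim S=m+O(\delta)$, a subspace $A_0\subset A$ of codimension $O(\delta)$, and a map $y:\mathbb A\to S$, with these properties:*

1. *On each coset of $A_0$, the map $y$ is at most $2^{O(\delta)}$-to-one.*
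2. *Let $\psi$ be a polynomial over $\mathbb F_2$ of degree at most $2t$ in $2t+1$ variables. For all $w=(w_1,\dots,w_{2t+1})$ in $\mathbb A^{2t+1}$, with $y$ applied to each coordinate,*
$$\dim\big(\psi(y(w))\,S\big)=O\Big(\delta+\sum_i\Delta(w_i)+[\psi(w)A\,|\,J_{2t}]\Big).$$

*Proof.* The complete proof is in Appendices B and C. We first adjust the subspaces so that a bounded number of inclusions hold exactly. We then show that the squares of the elements of a large subspace annihilate all remaining errors. These squares generate an exact algebra, and (H2) makes its nilradical small. Finally, every element of small defect acts nearly as an element of this algebra. ∎

### A. An example: why squares are tested

Take $\mathbb A=\mathbb F_2[T]/(T^{m+1})$, $A=(T)$ and $J_k=0$. Every defect is zero, and $x^2+x=z$ has the solution $x=\sum_{i\ge0}z^{2^i}$ for every $z\in A$. In this ring the quadratic equation is no obstacle. The only hypothesis that fails is the second half of (H2), which the receiver with output $V^2+Z_K$ enforces.

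## VIII. The converse for vanishing error

We need one more fact about fields. It is a version of the inner-product estimate of [23].

**Lemma 1 (Independent variables cannot avoid trace one).** *There is $\eta=\eta(t)>0$ with the following property. Let $F$ be a field with $2^d$ elements. Let $\alpha,\beta\in F^t$ be independent, each of entropy at least $(t-\eta)d$. Then*
$$\Pr[\mathrm{Tr}(\alpha_i\beta_i)=1\text{ for all }i]\ge 4^{-t}/2 .$$

The proof is in Appendix D.

**Proposition 2 (Converse).** $\mathbf R\notin\mathcal C_0$.

*Proof.* Suppose otherwise. By Fano's inequality there are codes of unbounded length $n$, and $\delta=o(n)$ with $\delta\ge1$, such that
$$I(W;Y)\ge nR-\delta \tag{1}$$
whenever a message $W$ of rate $R$ is demanded from an output $Y$.

**1) Entropy constraints.** Call a variable *nearly determined* by a set of messages if its entropy given them is $O(\delta)$. Variables nearly determined by disjoint sets of messages have mutual information $O(\delta)$.

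Let $U$ be ordinary. The messages of the transmitter that sends $U^*$ determine $U^*$ and are independent of $U$. Hence $H(U+U^*|W_{U^*})\ge H(U)$, and R2 gives $H(U)\le nR_U+\delta$. Together with R1 this yields
$$H(U)=nR_U+O(\delta),\qquad H(U|W_U)=O(\delta). \tag{2}$$
For R4, the inequality (1) and the bound $I(W_{P_0};a,b)=O(\delta)$ give
$$nr-\delta\le O(\delta)+nr-H(x+P_0\,|\,a,b,W_{P_0}).$$
So $\Omega=(x,a,b)$ is nearly determined by the messages of $a$, $b$ and $P_0$.

Each test $f$ is therefore nearly determined by messages other than $W_{P_f}$. It follows that $H(f+P_f|W_{P_f})\ge H(f)-O(\delta)$, and R3 gives
$$H(f)\le n\theta_f+O(\delta). \tag{3}$$
In the same way $H(V^j+Z_K|W_V)\ge H(Z_K)-O(\delta)$, and R5 gives
$$H(V^j+Z_K)\ge n(h_0+h_K)-O(\delta),\qquad j=1,2. \tag{4}$$

**2) Subspaces.** Say that $U$ is *close to* a subspace $E$ if $H(U\bmod E)=O(\delta)$ and $H(U)=\dim E+O(\delta)$. This follows from $d[U;U_E]=O(\delta)$, because
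$$d[U;U_E]=H(U\bmod E)+\tfrac12\big(\dim E-H(U)\big)$$
and $H(U)\le H(U\bmod E)+\dim E$.

The two summands in each of T1 and T2 come from transmitters 1 and 2, so they are exactly independent. By (2) and (3), their distance is $O(\delta)$. The Freiman–Ruzsa theorem and the triangle inequality give subspaces $A,J_1,\dots,J_K$ of $\mathbb A$ such that all of $V,V',a_i,b_i$ are close to $A$, and $Z_k$ is close to $J_k$. In particular,
$$m:=\dim A=nh_0+O(\delta),\qquad \dim J_k=nh_k+O(\delta).$$

Let $\mathbf U=(V,V',Z_1,\dots,Z_K)$ and $\mathbf E=A\times A\times J_1\times\dots\times J_K$. Let $C$ be the coset of $\mathbf E$ containing $\mathbf U$. Then $H(C)=O(\delta)$, and part 1 gives $H(\mathbf U|\Omega)\ge\dim\mathbf E-O(\delta)$. For every $\mathbb F_2$-linear map $\Phi_\Omega$ depending on $\Omega$, we obtain
$$H(\Phi_\Omega\mathbf U\,|\,\Omega)\ge H(\mathbf U|\Omega,C)-\mathbb E\dim(\mathbf E\cap\ker\Phi_\Omega)\ge\mathbb E\dim\Phi_\Omega\mathbf E-O(\delta). \tag{5}$$
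For a fixed linear map $\Phi$, we also have
$$H(\Phi\mathbf U)\le H(C)+\dim\Phi\mathbf E. \tag{6}$$

**3) The hypotheses of Theorem 3.** Squaring is $\mathbb F_2$-linear. So (4) and (6) give (H2), with $O(\delta)$ in place of $\delta$.

Applying (3) and (5) to T3 gives $\mathbb E[wJ_k|J_{k+1}]=O(\delta)$ for all $w\in\mathcal W$. The case $w=1$ gives $[J_1|J_K]=O(\delta)$. With (H2), this shows that $\dim(A+J_1)=n(h_0+h_1)+O(\delta)$. Applying (3) and (5) to T4 and T5 now yields
$$\mathbb E\,\Delta(w)=O(\delta)\quad(w\in\mathcal W),\qquad \mathbb E\,[\varphi(x,a,b)A\,|\,J_{2t}]=O(\delta). \tag{7}$$

It remains to check the density condition in (H1). Let $u$ be the sum of two copies of $a_1$ that are conditionally independent given a common value of $a_1\bmod A$. Then $u\in A$, $H(u)\ge m-O(\delta)$ and $\mathbb E\Delta(u)=O(\delta)$. By Markov's inequality, $u$ lies with probability at least $1/2$ in a set $G\subset A$ on which $\Delta=O(\delta)$. Since $H(u)\le1+\frac12\log|G|+\frac12m$, we get $|G|\ge2^{m-O(\delta)}$.

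**4) The contradiction.** Apply Theorem 3, with $\delta$ enlarged by a constant factor. Write $S=\prod_jF_j$, with $|F_j|=2^{d_j}$. Put $\alpha=(y(a_i))_{i\le t}$ and $\beta=(y(b_i))_{i\le t}$. These vectors are exactly independent, since $y$ is a fixed map.

By (2), $H(a)\ge tm-O(\delta)$. Also $H(a_i\bmod A_0)=O(\delta)$. Property 1 therefore gives $H(\alpha)\ge t\dim S-O(\delta)$, and likewise for $\beta$.

Let $\alpha^{(j)},\beta^{(j)}\in F_j^t$ be the components in $F_j$. The deficits $td_j-H(\alpha^{(j)})$ are nonnegative and sum to $O(\delta)$, and the same holds for $\beta$. Hence Lemma 1 applies to every $F_j$, apart from a set of fields of total dimension $O(\delta)$.

If $\mathrm{Tr}(\alpha_i^{(j)}\beta_i^{(j)})=1$ for all $i$, then $\varphi(\xi,\alpha^{(j)},\beta^{(j)})\neq0$ for every $\xi\in F_j$. Therefore
$$\mathbb E\dim\big(\varphi(y(x),\alpha,\beta)\,S\big)\ge \tfrac12\,4^{-t}\,m-O(\delta).$$
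By property 2 and (7), the left side is $O(\delta)$. So $m=O(\delta)=o(n)$, which contradicts $m=nh_0+O(\delta)$. ∎

## IX. Conclusions and future work

The capacity region of a single-hop memoryless network need not be a sharp threshold. This can happen at any prescribed error probability, with three transmitters and without noise. Consequently, a converse method that always yields a strong converse cannot characterize the capacity regions of the whole class of networks in [1].

Theorems 1 and 2 decide the question for every family of transmitter sets that is nested or contains a crossing pair. They leave open the families that have no crossing pair but contain two disjoint sets. These include the ordinary interference channel. Our construction does not reach that case, because it needs a transmitter that knows both $a$ and $b$.

The network depends on $\varepsilon$ and has $O(t^2)$ receivers, where $t=\lceil\log(1/\varepsilon)\rceil$. We have not evaluated the distance from $\mathbf R$ to $\mathcal C_0$. It would be interesting to know whether two receivers suffice.

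## Appendix A. Proof of Theorem 2

Order the messages $W_1,\dots,W_p$ so that their transmitter sets decrease. Take codes with message sizes $M_j$ and success probability at least $\gamma>0$. The set $G$ of message tuples with success probability at least $\gamma/2$ has density at least $\gamma/2$.

For each receiver and each message it demands, form the list of all values decoded from outputs within Hamming distance $n^{2/3}$ of the received one. Each list has size at most $\Lambda=2^{o(n)}$. Given a tuple in $G$, each output has a product distribution. By the blowing-up lemma [5], [6], all lists contain the correct values with probability $1-o(1)$, uniformly over $G$.

Let the $j$-th new message take $M_j'=\max\{1,\lfloor M_j/(n^2\Lambda)\rfloor\}$ values. Assign to each value a bin of $n$ independent uniform values of the old message. Put $\gamma_j=2^{-j-1}\gamma$.

For $j=1,\dots,p$ in turn, select the first entry $w_j$ of the indicated bin for which $G$ has conditional density at least $\gamma_j$ given $w_1,\dots,w_j$. If the previous selections succeeded, each entry qualifies with probability at least $\gamma_{j-1}-\gamma_j=\gamma_j$. So all selections succeed with probability $1-o(1)$, and the selected tuple then lies in $G$. If a selection fails, use the first entry of the bin.

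The choice of $w_j$ depends only on the first $j$ new messages. By nestedness, every transmitter that needs $w_j$ knows them. The transmitters then use the old encoders.

A receiver declares the value whose bin meets its list. Bins of untransmitted values are independent of the channel output. The probability that one of them meets the list is at most $n(M_j'-1)\Lambda/M_j\le1/n$. Some choice of bins therefore gives vanishing error, at a rate loss of $o(1)$. ∎

## Appendix B. Two lemmas on products of subspaces

In this appendix $\mathbb A$ is any finite commutative $\mathbb F_2$-algebra with identity. A bar denotes extension of scalars to the algebraic closure of $\mathbb F_2$. We use the following fact [14].

> **(F)** Let $\Phi,\Psi$ be linear maps between finite-dimensional spaces over an infinite field. If $\operatorname{rank}(\Phi+\lambda\Psi)\le\operatorname{rank}\Phi$ for all $\lambda$, then $\Psi(\ker\Phi)\subset\operatorname{im}\Phi$.

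Indeed, suppose that $\Phi v=0$ and $\Psi v\notin\operatorname{im}\Phi$, and let $E$ be a complement of $\ker\Phi$. The space $(\Phi+\lambda\Psi)E+\langle\Psi v\rangle$ has dimension $\operatorname{rank}\Phi+1$ at $\lambda=0$, and hence for all but finitely many $\lambda$. For $\lambda\ne0$ it lies in the image of $\Phi+\lambda\Psi$, a contradiction.

**Lemma 2 (Squares remove errors).** *For subspaces $B,X,Y\subset\mathbb A$, the subspace $\{u\in B:u^2X\subset BY\}$ has codimension at most $[BX|Y]$ in $B$.*

*Proof.* The set is a subspace because squaring is additive. If $u=\sum c_ie_i$ in a basis of $B$, then $u^2=\sum c_i^2e_i^2$. So its dimension is unchanged by extension of scalars, and we work over the algebraic closure.

For each functional $\mu$ vanishing on $\bar B\bar Y$, consider the bilinear form $(u,h)\mapsto\mu(uh)$ on $\bar B\times\bar B\bar X$. It vanishes for $h\in\bar Y$, so its rank is at most $[BX|Y]$. Choose $\mu_0$ of maximal rank, with left kernel $N$ and right kernel $N'$. By (F), every $\mu$ vanishes on $NN'$. Thus $NN'\subset\bar B\bar Y$.

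Let $u\in N$ and $v\in\bar X$. For every $u'\in\bar B$ we have $\mu_0(u'\cdot uv)=\mu_0(u\cdot u'v)=0$. Hence $uv\in N'$, and so $u^2v\in\bar B\bar Y$. Finally, $N$ has codimension at most $[BX|Y]$. ∎

**Lemma 3 (Simultaneous products).** *Let $B,X_0,\dots,X_L$ be subspaces of $\mathbb A$. Suppose that $[u\bar X_j|\bar X_{j+1}]\le\delta$ for all $u\in\bar B$ and $j<L$. Then $X_0$ has a subspace $X$ of codimension $O_L(\delta)$ with $[B^LX|X_L]=O_L(\delta)$.*

*Proof.* For $u_1,\dots,u_L\in\bar B$ and $T\subset\{1,\dots,L\}$, put $u_T=\prod_{i\in T}u_i$. For $i+j\le L$, define a linear map on $\bar X_j$ by
$$\Phi_{i,j}(v)=\big(u_Tv\bmod\bar X_{j+|T|}\big)_{\emptyset\ne T\subset\{1,\dots,i\}} .$$
Its rank is $O_L(\delta)$. Choose $u_1,\dots,u_L$ so that all these maps have their maximal rank at once. This is possible because each requirement defines a nonempty Zariski-open set. Let $N_{i,j}=\ker\Phi_{i,j}$, so that $N_{0,j}=\bar X_j$.

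Let $i\ge1$, $v\in N_{i,j}$ and $u\in\bar B$. Apply (F) to the substitution $u_i\mapsto u_i+\lambda u$. It gives $v'\in\bar X_j$ such that, for all $T\subset\{1,\dots,i-1\}$,
$$u_Tv'\in\bar X_{j+|T|},\qquad u_T(uv+u_iv')\in\bar X_{j+|T|+1}.$$
Hence $\bar BN_{i,j}\subset N_{i-1,j+1}+u_iN_{i-1,j}$. Induction gives
$$\bar B^LN_{L,0}\subset\sum_{T\subset\{1,\dots,L\}}u_T\bar X_{L-|T|},$$
and so $[\bar B^LN_{L,0}|\bar X_L]=O_L(\delta)$.

To return to $\mathbb F_2$, consider the function $\sigma(X)=\dim X-[\bar B^LX|\bar X_L]$ on subspaces of $\bar X_0$. It satisfies $\sigma(X+X')+\sigma(X\cap X')\ge\sigma(X)+\sigma(X')$. Its maximizers are therefore closed under sums. The largest one is Galois-invariant, and so is defined over $\mathbb F_2$. Its value is at least $\sigma(N_{L,0})\ge\dim X_0-O_L(\delta)$, which gives both conclusions. ∎

## Appendix C. Proof of Theorem 3

Write $X\lesssim Y$ for $[X|Y]=O(\delta)$. Put $J_0=0$ and $C_k=A+J_k$. Since $\Delta(1)\le\delta$, we have $J_j\lesssim J_k$ for $j\le k$.

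**1) Exact inclusions.** Let $(X,Y)$ be one of the pairs $(C_k,C_{k+1})$ or $(J_k,J_{k+1})$. By (H1), $[uX|Y]=O(\delta)$ for a fraction at least $2^{-\delta}$ of the $u\in A$. So $uv\in Y$ for a fraction at least $2^{-O(\delta)}$ of the pairs $(u,v)\in A\times X$.

Apply the slice rank theorem to the form $(u,v,\mu)\mapsto\mu(uv)$, where $\mu$ ranges over the functionals vanishing on $Y$. Let $A'\subset A$ be the common kernel of the linear forms in $u$ that occur, over all the pairs $(X,Y)$. It has codimension $O(\delta)$. Put $B'=A'+\mathbb F_2\cdot1$. The remaining terms of the decompositions, and the relation $X\lesssim Y$, give $[u\bar X|\bar Y]=O(\delta)$ for all $u\in\bar B'$.

Apply Lemma 3 to each of the relevant chains and intersect the resulting subspaces. We obtain $A''\subset A$ and $Y_j\subset J_j$, all of codimension $O(\delta)$, such that
$$B'^{\,i}A''\lesssim C_i\quad(i\le K),\qquad B'^{\,i}Y_j\lesssim J_{i+j}\quad(i+j\le K).$$
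Define
$$B=(A'\cap A'')+\mathbb F_2\cdot1,\qquad I_k=\sum_{j=1}^kB^{k-j}Y_j .$$
Then $A\lesssim B\lesssim A$ and $J_k\lesssim I_k\lesssim J_k$. The inclusions
$$B^k\subset B^{k+1},\qquad I_k\subset BI_k\subset I_{k+1}$$
hold exactly. Since $B^k\subset B'^{\,k-1}A''+\mathbb F_2\cdot1$, we have
$$B^k\lesssim A+J_{k-1}\lesssim B+I_k\qquad(1\le k\le K). \tag{8}$$
By (H2),
$$\dim(B\cap I_K)=O(\delta),\qquad \dim\{u\in B:u^2\in I_K\}=O(\delta). \tag{9}$$
So $(B^k+I_k)/I_k$ has dimension at most $m+O(\delta)$, while its image modulo $I_K$ has dimension at least $m-O(\delta)$. Consequently
$$B^k\cap I_K\lesssim I_k . \tag{10}$$

**2) An exact algebra.** Apply Lemma 2 to the three pairs
$$(X,Y)=(B^2,\,B+I_3),\quad(B^2\cap I_6,\,I_3),\quad(B^4\cap I_6,\,I_5).$$
In each case $BX\lesssim Y$, by (8) or (10). We obtain a subspace $N\subset B$ of codimension $O(\delta)$ such that every $u\in N$ satisfies
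$$u^2B^2\subset B^2+I_4,\qquad u^2(B^2\cap I_6)\subset I_4,\qquad u^2(B^4\cap I_6)\subset I_6 . \tag{11}$$

Let $M=B^2/(B^2\cap I_6)$, with quotient map $\pi$. By (8) and (9), $\dim M=m+O(\delta)$. For $u\in N$, define an operator on $M$ by
$$T_u\pi(v)=\pi(v'),\qquad\text{where }v'\in B^2\text{ and }u^2v\in v'+I_4 .$$
The first two parts of (11) show that $T_u$ is well defined. Both $T_uT_{u'}\pi(v)$ and $T_{u'}T_u\pi(v)$ are represented by elements of $B^2$ congruent to $u^2u'^2v$ modulo $I_6$. So these operators commute. Let $\mathcal T$ be the commutative algebra with identity that they generate.

*Claim.* For every $T\in\mathcal T$ there is $w\in B^2$ with $\pi(w)=T\pi(1)$ and the following property: $wv\in v_1+I_6$ whenever $v,v_1\in B^2$ and $\pi(v_1)=T\pi(v)$.

The claim holds for the identity, with $w=1$, and is preserved by sums. Suppose that it holds for $T$ with $w$, and let $u\in N$. Choose $w',v_2\in B^2$ with $u^2w\in w'+I_4$ and $u^2v_1\in v_2+I_4$. Since $wv+v_1\in B^4\cap I_6$, the third part of (11) gives
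$$w'v\equiv u^2wv\equiv u^2v_1\equiv v_2\pmod{I_6}.$$
So the claim holds for $T_uT$ with $w'$. This proves it.

The cyclic module $S_0=\mathcal T\pi(1)\subset M$ is a quotient algebra of $\mathcal T$. Choose a linear map $\iota:S_0\to B^2$ with $\pi\iota=\mathrm{id}$. The element $\iota(T\pi(1))$ differs from the $w$ of the claim by an element of $I_6$. Hence
$$\iota(s)\iota(s')\in\iota(ss')+I_8\qquad(s,s'\in S_0). \tag{12}$$
The algebra $S_0$ contains $\pi(u^2)$ for all $u\in N$. By (9), it has codimension $O(\delta)$ in $M$.

**3) Removing the nilradical.** Let $\mathfrak k=\{s\in S_0:s^2=0\}$, which is an ideal. The subspace $\pi(B)\cap S_0$ has codimension $O(\delta)$ in $S_0$. Suppose that $s=\pi(u)\in\mathfrak k$ with $u\in B$. Then $(u+\iota(s))^2\in I_8$, and $\iota(s)^2\in I_8$ by (12), so $u^2\in I_8$. By (9), $\kappa:=\dim\mathfrak k=O(\delta)$.

Apply Lemma 2 inside $S_0$, with $B=S_0$, $X=\mathfrak k$ and $Y=0$. It shows that $N_0=\{u\in S_0:u^2\mathfrak k=0\}$ has codimension at most $\kappa$.

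Let $u\in N_0$ be nilpotent, and put $s=u^2$. If $s^j=0$, then $s^{\lceil j/2\rceil}\in\mathfrak k$, and so $s^{\lceil j/2\rceil+1}=0$. This lowers $j$ whenever $j\ge4$. Hence $s^3=0$, and $u^8=0$. The kernel of $u\mapsto u^8$ has dimension at most $3\kappa$. The nilradical of $S_0$ therefore has dimension at most $4\kappa$.

Let $S$ be the image of a sufficiently high iterate of the squaring map on $S_0$. It is a reduced subalgebra complementary to the nilradical. Thus $S$ is a product of finite fields, of dimension $m+O(\delta)$. Put $\Sigma=\iota(S)$. By (8), (10) and $\Sigma\cap I_6=0$,
$$\Sigma\lesssim A+J_1,\qquad A\lesssim\Sigma+I_6,\qquad\dim(\Sigma\cap I_K)=O(\delta). \tag{13}$$

**4) The map $y$.** From here on, $\lesssim$ also allows an error proportional to the defects of the elements involved. For $w\in\mathbb A$ and $s\in S$, define the subspace
$$D(w,s)=\{w\,\iota(s')+\iota(ss'):s'\in S\}.$$
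We show that for every $w$ there is $s$ with $D(w,s)\lesssim J_{10}$.

Let $Q=\{(s,s')\in S^2:\iota(s)+w\,\iota(s')\in I_8\}$. By (13),
$$w\Sigma\lesssim A+J_2\lesssim\Sigma+I_8 .$$
So the projection of $Q$ on the second coordinate has codimension $O(\delta+\Delta(w))$ in $S$. Let $\hat Q$ be the $S$-submodule generated by $Q$. By (12),
$$\iota(s)+w\,\iota(s')\in I_{10}+wI_8\qquad\text{for all }(s,s')\in\hat Q .$$
The projection of $\hat Q$ on the second coordinate is an ideal $eS$, with $e$ idempotent, of codimension $O(\delta+\Delta(w))$. Choose $s$ with $(s,e)\in\hat Q$. Then $(ss',s')\in\hat Q$ for every $s'\in eS$. Hence $D(w,s)\lesssim I_{10}+wI_8\lesssim J_{10}$.

Let $A_0=\{u\in A\cap B:\pi(u)\in S\}$. It has codimension $O(\delta)$ in $A$. By (12), $D(u,\pi(u))\subset I_8$ for $u\in A_0$.

In each coset of $A_0$ in $\mathbb A$, choose an element $w_0$ of least defect, and choose $s_0$ for it as above. Define $y(w_0+u)=s_0+\pi(u)$ for $u\in A_0$. Property 1 follows from (9). Moreover,
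$$D(w,y(w))\lesssim J_{10}\qquad\text{for every }w\in\mathbb A. \tag{14}$$

**5) Polynomials.** Directly from the definition, $D(1,1)=0$ and
$$D(w+w',s+s')\subset D(w,s)+D(w',s'),$$
$$D(ww',ss')\subset wD(w',s')+D(w,s).$$
Also $wJ_k\lesssim J_{k+1}$ for $k<K$. Starting from (14), induction on the degree gives
$$D\big(\psi(w),\psi(y(w))\big)\lesssim J_{2t+9}=J_K,\qquad \psi(w)J_1\lesssim J_{2t+1}.$$
Now $\iota(\psi(y(w))S)\subset D(\psi(w),\psi(y(w)))+\psi(w)\Sigma$, and $\Sigma\lesssim A+J_1$. It follows that
$$\big[\iota(\psi(y(w))S)\,\big|\,I_K\big]=O\Big(\delta+\sum_i\Delta(w_i)+[\psi(w)A\,|\,J_{2t}]\Big).$$
The map $\iota$ is injective, and $\dim(\Sigma\cap I_K)=O(\delta)$ by (13). Property 2 follows. ∎

## Appendix D. Proof of Lemma 1

For nonempty $T\subset\{1,\dots,t\}$, put $e=|T|d$ and
$$\chi_T=(-1)^{\sum_{i\in T}\mathrm{Tr}(\alpha_i\beta_i)} .$$
As a matrix on $F^T\times F^T$, this is a Hadamard matrix, of operator norm $2^{e/2}$. The restriction $\alpha_T$ has entropy at least $(1-\eta)e$.

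Let $p$ be the total mass of the values of $\alpha_T$ that have probability above $2^{-2e/3}$. There are at most $2^{2e/3}$ such values, so $H(\alpha_T)\le1+e-pe/3$. Hence $p\le3\eta+3/d$. The rest of the distribution has Euclidean norm at most $2^{-e/3}$. The same holds for $\beta_T$. By independence,
$$|\mathbb E\chi_T|\le6\eta+6/d+2^{-d/6}.$$
Choose $d_0$ large and $\eta$ small, depending only on $t$, so that this is at most $2^{-t-1}$ for $d\ge d_0$. For such $d$, with $\chi_\emptyset=1$,
$$\Pr[\mathrm{Tr}(\alpha_i\beta_i)=1\text{ for all }i]=2^{-t}\sum_T(-1)^{|T|}\,\mathbb E\chi_T\ge2^{-t-1}.$$

For $d<d_0$, Pinsker's inequality puts $(\alpha,\beta)$ within total variation distance $\sqrt{\eta d_0}$ of the uniform distribution. Under the uniform distribution the probability is $\big((1-2^{-d})/2\big)^t\ge4^{-t}$. Decreasing $\eta$ so that $\sqrt{\eta d_0}\le4^{-t}/2$ completes the proof. ∎
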